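\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem*{algr*}{Algorithm}

\newcommand{\Hm}{\mathsf{H}}
\newcommand{\Chn}{\mathsf{C}}
\newcommand{\Zyc}{\mathsf{Z}}
\newcommand{\Bnd}{\mathsf{B}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Fbb}{\mathbb{F}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}
\let\emptyset\varnothing

\title{Zigzag Representatives Faster than Matrix Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A representative for a bar of a zigzag filtration is a sequence of cycles, one for each index of the bar, whose classes correspond under the inclusions. Suppose that the filtration has $m$ simplex insertions and deletions and that its complexes have at most $n$ simplices. Known algorithms compute all representatives, in compressed form, in $O(m^2n)$ or $O(m^\omega)$ time, where $\omega>2$ is an admissible exponent for matrix multiplication. We give a deterministic algorithm that takes $O(mn^{\omega-1})$ time and $O(mn)$ space over any field. Over a finite field, we give a Las Vegas algorithm that is faster by a further polynomial factor, whatever the value of $\omega>2$. With the recent bound of $9/4$ on the matrix multiplication exponent, its expected time is $O(\min\{mn^{29/24},\,m^{6/5}n\}\cdot n^\eps)$ for every $\eps>0$. Any cycle of any representative can then be reported in time proportional to its size. The bounds also improve those known for the barcode alone. In particular, ordinary persistence of $m$ simplices over a finite field can be computed in expected $O(m^{11/5+\eps})$ time.
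\end{abstract}

\section{Introduction}
\label{sec:intro}

The barcode of a zigzag filtration~\cite{CdS10} records the lifetimes of homological features in a complex that both grows and shrinks. To follow a feature through the data, one also needs a \emph{representative} for its bar: a cycle at each index, chosen so that consecutive cycles are homologous in the larger of the two complexes. We study the cost of computing representatives for all bars, in terms of the length $m$ of the filtration and the size $n\le m$ of its largest complex.

The barcode can be computed in $O(mn^2)$ time~\cite{CdSM09,MO15} or in $O(m^\omega)$ time~\cite{MMS11,DH22,MS25}. Dey, Hou, and Morozov~\cite{DHM24} computed representatives in $O(m^2n)$ time and $O(mn)$ working space, for the homology module and for the module of boundary groups. They later showed how to extract a homology representative from an ordinary persistence computation~\cite{DHM25}. For complexes of dimension $p$, this gives all representatives in $O(m^\omega+pm^2\log m)$ time, in a structure of size $O(pm^2)$ that reports a cycle of size $C$ in $O(\log m+C)$ time. Their recent update algorithms~\cite{DHM26} rest on the same extraction.

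These bounds leave two gaps. Both algorithms for representatives are at least quadratic in $m$, even if the complexes are small. Also, for $m=\Theta(n)$ the best bound is that of dense linear algebra, although boundary matrices are sparse. Sparse rank algorithms have been applied to persistence~\cite{CK13,CK22}, but they are called again for every bar reported, so they give no gain for the full barcode in the worst case.

We make progress on both questions. Put
\begin{equation}\label{eqn:exponents}
\theta=\frac1{\omega-1},\qquad \kappa=\omega-1-\frac{(\omega-2)^2}{2\omega-3}.
\end{equation}
Table~\ref{tab:bounds} lists the bounds of our main result, Theorem~\ref{thm:main}. Its third column uses the bound $9/4$ on the matrix multiplication exponent, which was proved over $\mathbb C$ in~\cite{OAI26} and holds over every field~\cite{ABZ26}. The randomized bound is at most $\Ot(m^{3-\theta})$, and $3-\theta=\omega-(\omega-2)^2/(\omega-1)<\omega$. To our knowledge, this is the first worst-case bound below $m^\omega$ even for the ordinary barcode of a general simplicial filtration. With schoolbook matrix multiplication, the randomized bound becomes $\Ot(\min\{mn^{5/3},m^{3/2}n\})$.

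\begin{table}[ht]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Algorithm & Time & As $\omega\to9/4$ & Compressed output\\
\midrule
Wires and bundles~\cite{DHM24} & $O(m^2n)$ & $m^2n$ & $O(m^2)$\\
Apex representatives~\cite{DHM25} & $O(m^\omega+pm^2\log m)$ & $m^{9/4}$ & $O(pm^2)$\\
This paper, deterministic & $O(mn^{\omega-1})$ & $mn^{5/4}$ & $O(mn)$\\
This paper, Las Vegas & $\Ot(\min\{mn^{\kappa},m^{2-\theta}n\})$ & $\min\{mn^{29/24},m^{6/5}n\}$ & $O(mn)$\\
\bottomrule
\end{tabular}
\caption{Computing all zigzag representatives. The last row is for finite fields.}
\label{tab:bounds}
\end{table}

\paragraph{An example and the main ideas.}
Insert $v_0,v_1,v_2,v_1v_2$, and then delete $v_1v_2,v_1,v_2,v_0$. One bar begins with the cycle $v_1-v_0$ and ends with $v_2-v_0$. Its representative is described by the first cycle together with the instruction to add $\partial(v_1v_2)$ when that edge is deleted. In general, one cycle per bar and one scalar per index of the bar suffice, which is $O(mn)$ numbers in total. We compute them using three ideas.

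\begin{itemize}
\item First, the birth and the death of a cycle in $K_c$ are the pivots of its coordinate vectors in two \emph{sparse} bases, each made of simplices and boundaries of simplices. The bars containing $c$ are obtained by making both kinds of pivots distinct at once. The sparse bases for two adjacent stretches of the filtration can be merged by discarding at most $n$ vectors.

\item Second, these pivot computations can be done in strips of columns without ever applying the dense result of one strip to the next. We carry forward only the \emph{positions} of the pivots, and recompute each strip from the original sparse matrix with the block Krylov method of Eberly et al.~\cite{EGGSV07}.

\item Third, the effect of everything before an index on the births at that index is captured by a matrix of order $n$. We update this matrix by dense linear algebra, but only once every $L$ steps. Taking $L=n$ gives the deterministic bound, and a somewhat larger $L$ gives the randomized one.
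\end{itemize}

Several ingredients come from earlier work. Treating each occurrence of a simplex as a new cell is due to Dey and Hou~\cite{DH22}. Our witnesses, and our treatment of stretches of length $n$, are chain-level versions of the up-down representatives of~\cite{DH24} and the lifting of~\cite{DHM25}. The order on births is that of~\cite{CdS10,MO15}. Clearing all earlier pivot rows at once is the Schur complement step of~\cite{MMS11,MS25}. Divide and conquer for zigzag modules appears in~\cite{CDN19}, and bounds in terms of the largest complex were obtained for towers in~\cite{KS19}.

\section{Core definitions}
\label{sec:core}

We work over a field $\Fbb$ whose operations have unit cost. Fix $\omega\in(2,3]$ greater than the exponent of matrix multiplication over $\Fbb$. Matrices of order $N$ can then be multiplied and inverted in $O(N^\omega)$ time and $O(N^2)$ space~\cite{BH74}. The notation $\Ot$ hides polylogarithmic factors.

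The input is a simplex-wise zigzag filtration
\[
\Fcal:\ \emptyset=K_0\overset{\sigma_0}{\longleftrightarrow}K_1\overset{\sigma_1}{\longleftrightarrow}\cdots\overset{\sigma_{m-1}}{\longleftrightarrow}K_m=\emptyset,
\qquad n=\max_i|K_i|,
\]
in which \emph{step} $i$ inserts or deletes $\sigma_i$. The assumption $K_m=\emptyset$ is harmless: append at most $n$ deletions, and restrict the result to the original indices.

Each insertion creates a new \emph{cell}, so every cell is inserted once and deleted once. The \emph{faces} of a cell $\tau$ are the cells occurring in $\partial\tau$. They are inserted before $\tau$ and deleted after it. Most arguments use only this fact and that $\partial$ is a differential of degree $-1$. We call a filtration of abstract cells with these properties \emph{cell-wise}. In the simplex-wise case a cell has at most $\log_2(n+1)$ faces.

We write $\Chn,\Zyc,\Bnd,\Hm$ for chains, cycles, boundaries, and homology, summed over all degrees. The module $\Hm(\Fcal)$ is a direct sum of interval modules, whose intervals, the \emph{bars}, are unique~\cite{Gab72,CdS10}. The \emph{ends} of an interval $[b,d]$ are the steps $b-1$ and $d$.

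Let $X[s,t]=K_s\cup\dots\cup K_t$. It consists of the cells inserted at a step $<t$ and deleted at a step $\ge s$. Thus $|X[s,t]|\le n+t-s$ and $X[s,c]\cap X[c,t]=K_c$. For a chain $w$, let $w_{<i}$ be its part on the cells \emph{deleted} at steps $<i$, and let $w_{\ge i}=w-w_{<i}$. We write $\partial w_{<i}$ for $\partial(w_{<i})$. Reading $\Fcal$ backwards exchanges insertions with deletions and turns each definition or statement into its \emph{mirror}.

\begin{definition}[Representative]\label{dfn:rep}
A \emph{representative} for an interval $[b,d]\subseteq[1,m-1]$ is a sequence of cycles $z_i\in\Zyc(K_i)$, $b\le i\le d$, in which $z_i$ and $z_{i+1}$ are homologous in $K_i\cup K_{i+1}$ and the following hold.
\begin{description}
\item[Birth condition:] If step $b-1$ is an insertion, $\sigma_{b-1}$ occurs in $z_b$. Otherwise $[z_b]=\alpha[\partial\sigma_{b-1}]$ in $\Hm(K_b)$ for some $\alpha\neq0$.
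\item[Death condition:] If step $d$ is a deletion, $\sigma_d$ occurs in $z_d$. Otherwise $[z_d]=\alpha[\partial\sigma_d]$ in $\Hm(K_d)$ for some $\alpha\ne0$.
\end{description}
It is in \emph{compact form} if it is given by $z_b$ and scalars $a_b,\dots,a_{d-1}$ with $z_{i+1}=z_i+a_i\partial\sigma_i$.
\end{definition}

There are at most $m$ bars, and at most $n$ of them contain any given index. So compact forms for all bars take $O(mn)$ space. The next proposition is a variant of~\cite[Proposition~9]{DH21}. It shows that, for bars, our definition agrees with those of~\cite{DHM24,DHM25}, and that representatives for different bars can be chosen independently.

\begin{proposition}\label{prop:criterion}
Every step is an end of exactly one bar, and every bar has a representative. Conversely, consider a family of intervals with representatives such that every step is an end of exactly one interval. Then the classes of the cycles at index $i$ form a basis of $\Hm(K_i)$ for every $i$. Hence the representatives generate an interval decomposition, and the family is the barcode.
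\end{proposition}

\begin{proof}
For $K'=K\cup\{\sigma\}$, the map $\Hm(K)\to\Hm(K')$ is of one of two kinds. If $\sigma$ occurs in a cycle of $K'$, then $[\partial\sigma]=0$ in $\Hm(K)$, and the map is an injection onto the hyperplane of classes whose cycles avoid $\sigma$. Otherwise it is a surjection whose kernel is spanned by $[\partial\sigma]\ne0$. The first statement follows by taking generators of the interval summands.

For the converse, assume that the classes at index $i$ form a basis, and consider step $i$.
\begin{itemize}[itemsep=0pt]
\item \emph{An insertion at which an interval begins.} The new cycle contains $\sigma_i$. So the map is injective and the new class lies outside its image.
\item \emph{An insertion at which an interval stops.} Then $[\partial\sigma_i]$ is a nonzero multiple of the basis element of that interval. So the map is surjective and this element spans its kernel.
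\item \emph{A deletion at which an interval begins.} Every basis element at $i$ is an image. So the map is surjective and the new class spans its kernel.
\item \emph{A deletion at which an interval stops.} Then $\sigma_i$ occurs in a cycle, so the dimension drops by one. The classes at $i+1$ are independent because their images are.
\end{itemize}
In each case the classes at $i+1$ form a basis.
\end{proof}

\begin{remark}
We allow chains that mix degrees. If $[b,d]$ is a bar of $\Hm_p$, then the degree-$p$ components of a representative satisfy Definition~\ref{dfn:rep} again, and $p$ can be read from step $b-1$. We keep only these components in the output.
\end{remark}

We now define the two sparse bases mentioned in the introduction. Let $\prec$ be the order on steps that lists the deletions from latest to earliest, followed by the insertions from earliest to latest. Equivalently,
\begin{equation}\label{eqn:order}
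\text{for } j<k,\qquad j\prec k\iff\text{step $k$ is an insertion}.
\end{equation}
Put $g_j=\sigma_j$ if step $j$ is an insertion, and $g_j=\partial\sigma_j$ if it is a deletion.

\begin{definition}[Levels and greedy bases]
Let $X=X[s,t]$. The \emph{steps of $X$} are the $2|X|$ steps that insert or delete its cells. A \emph{left expression} of $z\in\Chn(X)$ is an equation $z=\sum\alpha_jg_j$ over the steps of $X$. We write it as $z=x+\partial y$, where $x$ collects the insertions and $y$ the deletions. Its \emph{top} is the $\prec$-largest $j$ with $\alpha_j\neq0$. The \emph{left level} $\lambda_X(z)$ is the $\prec$-smallest possible top, with $\lambda_X(0)=-\infty$. An expression attaining it is \emph{optimal}.

The \emph{greedy basis} $G^\lambda(X)$ of $\Chn(X)$ consists of those $g_j$ that are not in the span of their $\prec$-predecessors among the steps of $X$. We regard it as a square matrix whose columns are labeled by steps.

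The mirrors of these notions are the order $\prec'$, \emph{right expressions} $z=x'+\partial y'$, the \emph{right level} $\rho_X$, and the basis $G^\rho(X)$. We abbreviate $\lambda_{X[s,t]}$ to $\lambda_{[s,t]}$, and likewise for $\rho$.
\end{definition}

If the top $j$ of a left expression is an insertion, then $\sigma_j$ is the last-inserted cell of $x$. If it is a deletion, then $x=0$ and $\sigma_j$ is the first-deleted cell of $y$. In particular, a nonzero chain is a boundary in $X$ exactly when its left level is a deletion.

The \emph{pivot} of a nonzero vector is the position of its last nonzero coordinate. For each $j$, the vectors $g_k$ with $k\preceq j$ have the same span as the greedy ones among them. So $G^\lambda(X)^{-1}z$ is an optimal expression of $z$, and its pivot is $\lambda_X(z)$.

\begin{definition}[Adapted basis]
A basis of a subspace of $\Chn(X)$ is \emph{adapted} to $\lambda_X$ if its elements have distinct left levels. Adaptation to $\rho_X$ is defined in the same way.
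\end{definition}

Since levels are pivots, a basis is adapted if and only if the level of every linear combination is the largest level among its terms. In that case, for each $j$, the elements of the subspace with level $\preceq j$ are spanned by the basis elements with level $\preceq j$.

\section{Representatives from witnesses}
\label{sec:witness}

We first show that three chains determine a representative. We then show how levels identify the bars and supply these chains.

\begin{definition}[Witness]
A \emph{witness} for $[b,d]$ is a triple $(x,w,x')$ of chains of $X[0,m]$ such that $x$ and $x'$ are cycles, $x'=x+\partial w$, and:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item if step $b-1$ is an insertion, $\sigma_{b-1}$ is the last-inserted cell of $x$; otherwise $x=0$ and $\sigma_{b-1}$ is the first-deleted cell of $w$;
\item if step $d$ is a deletion, $\sigma_d$ is the first-deleted cell of $x'$; otherwise $x'=0$ and $\sigma_d$ is the last-inserted cell of $w$.
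\end{enumerate}
\end{definition}

The mirror of a witness $(x,w,x')$ is the witness $(x',-w,x)$.

\begin{proposition}\label{prop:witness}
Given a witness for $[b,d]$, the cycles
\begin{equation}\label{eqn:slice}
z_i=x+\partial w_{<i}=x'-\partial w_{\ge i},\qquad b\le i\le d,
\end{equation}
form a representative. In its compact form, $a_i$ is the coefficient of $\sigma_i$ in $w$ if step $i$ is a deletion, and $a_i=0$ otherwise.
\end{proposition}

\begin{proof}
The first formula involves only cells inserted at steps $<i$, and the second only cells deleted at steps $\ge i$. So $z_i\in\Zyc(K_i)$. The difference $z_{i+1}-z_i=a_i\partial\sigma_i$ is a boundary in $K_i\cup K_{i+1}$.

If step $b-1$ is an insertion, all cells of $\partial w_{<b}$ were inserted before it, so $\sigma_{b-1}$ occurs in $z_b$. Otherwise $z_b=\alpha\partial\sigma_{b-1}$ with $\alpha\neq0$. If step $d$ is a deletion, all cells of $\partial w_{\ge d}$ are deleted after it, so $\sigma_d$ occurs in $z_d$. Otherwise $w_{\ge d}$ is the sum of a chain of $K_d$ and $\alpha\sigma_d$ with $\alpha\ne0$, so $[z_d]=-\alpha[\partial\sigma_d]$.
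\end{proof}

\begin{proposition}\label{prop:crossing}
Let $s<b\le c\le d<t$, and take a basis of $\Zyc(K_c)$ adapted to both $\lambda_{[s,c]}$ and $\rho_{[c,t]}$. Then $[b,d]$ is a bar if and only if some basis element $z$ has left level $b-1$ and right level $d$. In that case, any optimal left and right expressions $z=x+\partial y=x'+\partial y'$ give a witness $(x,y-y',x')$ for $[b,d]$.
\end{proposition}

\begin{proof}
The cells of $y'$ are deleted at steps $\ge c>b-1$, and the cells of $y$ are inserted at steps $<c\le d$. Together with the description of tops in Section~\ref{sec:core}, this proves the last statement.

For the first statement, discard all cells outside $X[s,t]$, along with their steps. This changes neither the two level functions nor the complexes $K_s,\dots,K_t$. So it preserves the bars with $s<b$ and $d<t$, and we may assume $[s,t]=[0,m]$. Write $\lambda=\lambda_{[0,c]}$ and $\rho=\rho_{[c,m]}$. Fix representatives for all bars, and hence bases of all $\Hm(K_i)$ indexed by bars.

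The steps $\ge c$ of $X[0,c]$ are the deletions of the cells of $K_c$, and they precede all its other steps in $\prec$. So a nonzero $z\in\Zyc(K_c)$ lies in $\Bnd(K_c)$ exactly when $\lambda(z)$ is a step $\ge c$. For every $z\in\Zyc(K_c)\setminus\Bnd(K_c)$ we claim that
\begin{equation}\label{eqn:level-birth}
\lambda(z)=\max\nolimits_{\prec}\{b-1\mid\text{the bar $[b,d]$ occurs in }[z]\}.
\end{equation}

For ``$\preceq$'', it suffices to bound the level of the cycle $z_c$ in the representative of a bar $[b,d]$. We have $z_c=z_b+\partial y$ with $y\in\Chn(X[b,c])$. The cells of $y$ are deleted at steps $\geq b$, which are $\prec b-1$ by~\eqref{eqn:order}. If step $b-1$ is an insertion, the cells of $z_b$ are inserted at steps $\le b-1$. If it is a deletion, $z_b$ is the boundary of a chain of $K_{b-1}$, whose cells are deleted at steps $\ge b-1$. In both cases $\lambda(z_c)\preceq b-1$.

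For ``$\succeq$'', let $z=x+\partial y$ be optimal, with top $j<c$. As in Proposition~\ref{prop:witness}, the cycles $u_i=x+\partial y_{<i}=z-\partial y_{\ge i}$ lie in $K_i$ for $j<i\le c$, and their classes correspond under the inclusions. Also $[u_c]=[z]$. So a bar $[b,d]$ occurring in $[z]$ occurs in $[u_i]$ whenever $\max\{b,j+1\}\le i\le c$.
\begin{itemize}[itemsep=0pt]
\item If $b-1>j$, then step $b-1$ is a deletion. Otherwise $[u_b]$ would be the image of $[u_{b-1}]$, and the bar could not occur in it.
\item If $b-1<j$, then step $j$ is an insertion. Otherwise $u_{j+1}$ would be a multiple of $\partial\sigma_j$ and would vanish in $\Hm(K_j)$, although the bar occurs in it and contains $j$.
\end{itemize}
In both cases $b-1\prec j$ by~\eqref{eqn:order}. This proves~\eqref{eqn:level-birth}.

Now let $e<c\le f$ be steps, and consider the space of $z\in\Zyc(K_c)$ with $\lambda(z)\preceq e$ and $\rho(z)\preceq'f$. By~\eqref{eqn:level-birth} and its mirror, its dimension modulo $\Bnd(K_c)$ is the number of bars containing $c$ with $b-1\preceq e$ and $d\preceq'f$. Both this space and $\Bnd(K_c)$ are spanned by the elements of the adapted basis that they contain. So the same dimension counts the non-boundary basis elements with $\lambda\preceq e$ and $\rho\preceq'f$. The two counts agree for all $e$ and $f$. By inclusion--exclusion, the pairs of ends and the pairs of levels coincide.
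\end{proof}

The next proposition lets us compute levels one stretch at a time. Minima and maxima of levels refer to $\prec$.

\begin{proposition}\label{prop:recurrence}
Let $s<t$, let $z\in\Zyc(K_t)$ be nonzero, and let $j=\lambda_{[0,t]}(z)$. Then
\begin{equation}\label{eqn:recurrence}
j=\min_{u\in\Zyc(K_s)}\max\bigl\{\lambda_{[0,s]}(u),\ \lambda_{[s,t]}(z-u)\bigr\}.
\end{equation}
Moreover:
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item If $j\ge s$, then $\lambda_{[s,t]}(z)=j$.
\item If $j<s$, let $u$ be a minimizer and let $z-u=x+\partial y$ be optimal in $X[s,t]$. Then $\bar z=u+x$ lies in $\Zyc(K_s)$ and satisfies $z=\bar z+\partial y$ and $\lambda_{[0,s]}(\bar z)=j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Adding expressions of $u$ and $z-u$ gives ``$\preceq$'' in~\eqref{eqn:recurrence}. For the converse, let $z=x_0+\partial y_0$ be optimal in $X[0,t]$, and put
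\[
v=x_0+\partial (y_0)_{<s}=z-\partial (y_0)_{\ge s}.
\]
The second formula shows that $v$ is a cycle of $X[s,t]$. If $j\ge s$, then $z=v+\partial(y_0)_{\ge s}$ is an expression in $X[s,t]$ with top $\preceq j$. Indeed, $v=0$ if $j$ is a deletion, and otherwise the cells of $v$ are inserted at steps $\le j$. This proves (i), and $u=0$ attains $j$. If $j<s$, the first formula is an expression in $X[0,s]$ with top $\preceq j$. So $v\in\Zyc(K_s)$, and $u=v$ attains $j$.

In (ii), the expression $x+\partial y$ has top $\preceq j$, so the cells of $x$ are inserted before step $s$. Hence $x\in\Zyc(K_s)$ and $\lambda_{[0,s]}(\bar z)\preceq j$. The cells of $y$ are deleted at steps $\ge s$, which are $\prec j$. A strict inequality would therefore give $\lambda_{[0,t]}(z)\prec j$, a contradiction.
\end{proof}

\section{Algorithm}
\label{sec:alg}

Our algorithm \textsc{WindowZigzag} has a parameter $L=2^hn$, with $h\geq0$ an integer and $L=O(m)$. For $\ell=n,2n,\dots,L$, the \emph{windows of scale $\ell$} are the intervals $[a\ell,(a+1)\ell]\cap[0,m]$ for integers $0\le a<m/\ell$. Windows of scale $L$ are \emph{blocks}, and their endpoints are \emph{cuts}. A bar is \emph{long} if it contains a cut, and \emph{short} otherwise. The algorithm finds the short bars by going through the windows in order of increasing scale. It then finds the long bars in three passes over the blocks.

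There are two modes. The \emph{dense mode} is deterministic, accepts any cell-wise filtration over any field, and takes $L=n$. The \emph{sparse mode} is Las Vegas and assumes a simplex-wise filtration and a fixed finite field. Times in the sparse mode are expected times.

\subsection{Reducing a kernel in strips}
\label{sec:sweep}

We use two facts from Eberly et al.~\cite[Sections~2--4 and Appendix]{EGGSV07}. Let $A$ be nonsingular of order $N=\nu q\ge16$ over a field with more than $2(q+1)N\lceil\log_2N\rceil$ elements. Let $U$ be the $N\times\nu$ matrix made of $q$ stacked identity matrices.
\begin{enumerate}[label=(E\arabic*)]
\item One can draw random matrices $P,Q$, each of which can be generated and applied to a vector in $\Ot(N)$ operations, with the following property. For $B=PAQ$, the block Hankel matrix $H=(U^{\mathsf T}B^{i+j+1}U)_{0\le i,j<q}$ is nonsingular with probability at least $1/2$.
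\item From the blocks of a nonsingular $H$, one can compute in $\Ot(\nu^\omega q)$ operations a formula $H^{-1}=T_1T_2-T_3T_4$, where each $T_i$ is block Toeplitz or block Hankel with $\nu\times\nu$ blocks. (The formula is due to Labahn, Choi, and Cabay~\cite{LCC90}.)
\end{enumerate}
The following proposition is their inversion algorithm applied to a single block of columns.

\begin{proposition}\label{prop:solve}
Over a finite field, let $A$ be nonsingular, of order at most $N$ and with $\Ot(N)$ nonzero entries. If $Y$ has at most $\nu=\lceil N^\theta\rceil$ columns, then $A^{-1}Y$ can be computed by a Las Vegas algorithm in expected $\Ot(N^2)$ time.
\end{proposition}

\begin{proof}
Pad $A$ with an identity block to an order $\nu q=\Theta(N)$, and pass to a field extension of degree $O(\log N)$. Let $M_1$ have block rows $U^{\mathsf T}B^i$ and let $M_2$ have block columns $B^iU$, for $0\le i<q$. Then $H=M_1BM_2$. If $H$ is nonsingular, it follows that
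\[
A^{-1}Y=QM_2H^{-1}M_1PY.
\]
Computing the blocks of $H$, applying $M_1$ to $\nu$ columns, and applying $M_2$ to $\nu$ columns by Horner's rule each take $O(\nu q)$ products of $B$, $U$, or $U^{\mathsf T}$ with a vector. This is $\Ot(N^2)$ time. Applying a $T_i$ to $\nu$ columns is one product of $\nu\times\nu$ polynomial matrices of degree $O(q)$. So $H^{-1}$ is applied in $\Ot(\nu^\omega q)=\Ot(N\nu^{\omega-1})=\Ot(N^2)$ time. We check the answer by multiplying it by $A$, and restart if the check fails or the trial exceeds its time bound.
\end{proof}

We also need the standard \emph{dense reduction} of an $N\times k$ matrix of rank $k$, which makes the pivots distinct by adding multiples of earlier columns to later ones. Reduce the first half of the columns recursively. Its pivot rows form an invertible matrix, which we use to clear these rows in the second half. Then reduce the second half recursively. The work outside the two calls is $O(Nk^{\omega-1})$, and so is the total, because $\omega>2$.

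Let $W=\ker A$, where $A$ has full row rank and at most $N$ columns. A set $I$ of coordinates is \emph{free} if the projection $W\to\Fbb^I$ is bijective. Equivalently, the columns of $A$ outside $I$ form a nonsingular square matrix.

\begin{algr*}[\textsc{Sweep}]
The input is $A$, a free set listed as $j_1,\dots,j_k$, and an order on all coordinates, which defines pivots and need not agree with the list. Split the list into consecutive strips of at most $\lceil N^\theta\rceil$ elements, as few as possible. (In the dense mode, use a single strip.) Start with $I=\{j_1,\dots,j_k\}$, and do the following for each strip $J$ in turn.
\begin{enumerate}[itemsep=0pt]
\item For each $j_a\in J$, compute the vector $v_a\in W$ that is $1$ at $j_a$ and $0$ on $I\setminus\{j_a\}$.
\item Apply dense reduction to these vectors, in the order of the list.
\item In $I$, replace $J$ by the set of their pivots.
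\end{enumerate}
\end{algr*}

\begin{proposition}\label{prop:sweep}
\textsc{Sweep} returns a basis $v_1,\dots,v_k$ of $W$ with distinct pivots, such that $v_a$ is $1$ at $j_a$ and $0$ at $j_{a+1},\dots,j_k$. The pivots form a free set, which contains the pivot of every nonzero vector of $W$. The time is $O(N^\omega)$ in the dense mode. In the sparse mode, if $A$ has $\Ot(N)$ nonzero entries, it is $\Ot(N^2+kN^{2-\theta})$.
\end{proposition}

\begin{proof}
We show that $I$ stays free and is the disjoint union of the pivots found so far and the unprocessed strips. The vectors of a strip $J$ form a basis of the subspace of $W$ vanishing on $I\setminus J$. So their $|J|$ pivots lie outside $I\setminus J$. A vector of $W$ vanishing on $I\setminus J$ and on these pivots is zero, because the pivots are distinct. The new $I$ has the same size as the old one, so it is free.

Since $I\setminus J$ contains all earlier pivots and all later strips, the pivots are distinct across strips, and $v_a$ vanishes on the later strips. Within $J$, dense reduction turns an identity matrix into a unit upper triangular one. Finally, the pivot of a nonzero combination of vectors with distinct pivots is one of those pivots.

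Step~1 solves a system with $|J|$ right-hand sides, whose matrix consists of the columns of the \emph{original} $A$ outside $I$. In the sparse mode it takes $\Ot(N^2)$ time by Proposition~\ref{prop:solve}. Step~2 takes $O(N\cdot N^{\theta(\omega-1)})=O(N^2)$ time, and there are $O(1+kN^{-\theta})$ strips. In the dense mode both steps take $O(N^\omega)$ time.
\end{proof}

This already gives the decomposition from which ordinary barcodes and their representatives are read~\cite{CEM06}.

\begin{theorem}\label{thm:ordinary}
Let $D$ be an $N\times N$ matrix with $\Ot(N)$ nonzero entries over a finite field. A Las Vegas algorithm computes, in expected $\Ot(N^{3-\theta})$ time, a decomposition $R=DV$ in which $V$ is unit upper triangular and the nonzero columns of $R$ have distinct pivots.
\end{theorem}

\begin{proof}
Apply \textsc{Sweep} to $W=\{(v,r)\mid r=Dv\}$. List the $v$-coordinates in their natural order as the free set, and place the $r$-coordinates last in the pivot order. The output vectors are the columns of $V$ stacked on those of $R$.
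\end{proof}

In the dense mode, the same call computes $R=DV$ in $O(N^\omega)$ time.

\subsection{Bases for a window}

Put $T(\ell)=O(\ell^\omega)$ in the dense mode and $T(\ell)=\Ot(\ell^2+n\ell^{2-\theta})$ in the sparse mode. This bounds the time of \textsc{Sweep} for $N=O(\ell)$ and $k=O(n)$. Given a greedy basis of order $O(\ell)$, it also bounds the time to find optimal expressions of $O(n)$ chains.

\begin{proposition}\label{prop:bases}
Let $\ell\geq n$, and let $X_1,X_2$ be complexes of the form $X[s,t]$, of size $O(\ell)$, whose greedy bases are known. Let $Y\subseteq X_1\cap X_2$ be a subcomplex with $|Y|\le2n$. Each of the following can be computed in $T(\ell)$ time:
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item the greedy bases of $X_1\cup X_2$, when $X_1=X[s,c]$ and $X_2=X[c,t]$;
\item a basis of $\Chn(Y)$ adapted to $\lambda_{X_1}$, or one adapted to $\rho_{X_1}$, with its levels;
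\item a basis of $\Zyc(Y)$ adapted to both $\lambda_{X_1}$ and $\rho_{X_2}$, with optimal left and right expressions.
\end{enumerate}
For a window $[s,t]$ of scale $n$, the greedy bases of $X[s,t]$ can be computed directly in $T(n)$ time.
\end{proposition}

\begin{proof}
Every system below has $O(\ell)$ coordinates and a solution space of dimension at most $2n$. In the simplex-wise case it has $O(\ell\log n)$ nonzero entries. We treat left bases, the right ones being their mirrors.

A column of a matrix depends on the preceding columns exactly when it is the pivot of a kernel vector. For the last statement, apply \textsc{Sweep} to $\{(x,y)\mid x+\partial y=0\}$ in $X[s,t]$, with $y$ free and the coordinates ordered by $\prec$. The steps that are not pivots form the greedy basis.

(i) Let $G_i=G^\lambda(X_i)$. A step rejected in $X_1$ or in $X_2$ is also rejected in the union. So it suffices to sort the columns of $G_1$ and $G_2$ together by $\prec$, keeping duplicates, and to discard the pivots of the relations $G_1u_1+G_2u_2=0$. In such a relation, $G_1u_1$ lies in $\Chn(X_1)\cap\Chn(X_2)=\Chn(K_c)$. We therefore apply \textsc{Sweep} to
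\[
\{(z,u_1,u_2)\mid z\in\Chn(K_c),\ G_1u_1=z,\ G_2u_2=-z\}.
\]
The $z$-coordinates are free. We place them first in the pivot order, so that no pivot lies among them.

(ii) Apply \textsc{Sweep} in the same way to $\{(z,u)\mid z\in\Chn(Y),\ G^\lambda(X_1)u=z\}$.

(iii) Compute $R=DV$ for the boundary matrix $D$ of $Y$. The pivots of $R$ select a row basis $E$ of $D$, and the nonzero columns of $R$ select a column basis. The two meet in a nonsingular submatrix. Hence the $z$-coordinates outside the column basis are free for
\[
W=\{(z,u,v)\mid z\in\Chn(Y),\ Ez=0,\ G^\lambda(X_1)u=z,\ G^\rho(X_2)v=z\}\cong\Zyc(Y).
\]
Run \textsc{Sweep} with the $v$-coordinates last, in the order $\prec'$. Its pivots form a free set $I$ of $v$-coordinates, which contains the right level of every nonzero cycle of $Y$. Run \textsc{Sweep} again, with $I$ listed in the order $\prec'$ as the free set, and with the $u$-coordinates last in the order $\prec$. The resulting cycles have distinct left levels. The $a$-th vector is nonzero at the $a$-th element of $I$ and zero at the later ones, so that element is its right level. Thus the right levels are distinct too.
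\end{proof}

\subsection{Short bars}
\label{sec:short}

We start with the smallest windows.

\begin{proposition}\label{prop:leaf}
For a window $[s,t]$ of scale $n$, all bars with $s<b\le d<t$ can be found, with witnesses, in $T(n)$ time.
\end{proposition}

\begin{proof}
As in Proposition~\ref{prop:crossing}, discard the cells outside $X=X[s,t]$. We find all bars of the remaining filtration and keep the required ones. Let $r=\dim\Bnd(X)$. We form three groups of intervals with witnesses.
\begin{enumerate}
\item Compute $R=DV$ for $X$, with the cells in order of insertion. Suppose that the column $R_\tau$ is nonzero, that its pivot is inserted at step $j$, and that $\tau$ is inserted at step $k$. Then $j<k$, and $(R_\tau,-V_\tau,0)$ is a witness for $[j+1,k]$. This gives $r$ intervals, all of whose ends are insertions.

\item The mirror computation gives $r$ intervals, all of whose ends are deletions.

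\item Apply Proposition~\ref{prop:bases}(iii) with $Y=X_1=X_2=X$. The boundaries in the resulting basis span $\Bnd(X)$, so $|X|-2r$ of its elements are not boundaries. Let $z=x+\partial y=x'+\partial y'$ be one of these, with its optimal expressions, and put $w=y-y'$. The left level of $z$ is an insertion $j$, and its right level is a deletion $k$. If $j<k$, then $(x,w,x')$ is a witness for $[j+1,k]$. If $k<j$, consider the cycle $v=x+\partial w_{<k}=x'-\partial w_{\ge k}$. Its last-inserted cell is $\sigma_j$ by the first formula, and its first-deleted cell is $\sigma_k$ by the second. So $(0,v,0)$ is a witness for $[k+1,j]$.
\end{enumerate}
The insertions used as ends form three lists, each without repetition. The $r$ cells $\tau$ with $R_\tau\ne0$ are not last-inserted in any cycle. The $r$ pivots of $R$ are last-inserted in boundaries. The $|X|-2r$ cells $\sigma_j$ of the third group are last-inserted in cycles, but in no boundary, because their steps belong to $G^\lambda(X)$. So the lists are disjoint and cover all $|X|$ insertions. By the mirror argument, every deletion is also used exactly once. Propositions~\ref{prop:witness} and~\ref{prop:criterion} show that the intervals form the barcode.
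\end{proof}

A window $[s,t]$ of scale $\ell>n$ either equals a window of scale $\ell/2$, in which case there is nothing to do, or is the union of two such windows $[s,c]$ and $[c,t]$. In the latter case, we merge the greedy bases by Proposition~\ref{prop:bases}(i) and apply Proposition~\ref{prop:bases}(iii) with $Y=K_c$. By Proposition~\ref{prop:crossing}, this yields all bars with $s<b\le c\le d<t$, together with witnesses.

For a short bar, consider the smallest window having the bar in its interior. Either this window has scale $n$, or the bar contains its index $c$. So every short bar is found. A window yields $O(n)$ witnesses. Converting them to compact form takes one product of the boundary matrix of the window with the $O(n)$ chains $w_{<b}$. The whole cost of a window of scale $\ell$ is therefore $T(\ell)$.

\subsection{Long bars}
\label{sec:long}

This part is skipped if there is only one block, since no bar contains $0$ or $m$. For every block $[s,t]$, we first use Proposition~\ref{prop:bases}(ii) to compute two bases of $\Chn(K_s\cup K_t)$, adapted to $\lambda_{[s,t]}$ and to $\rho_{[s,t]}$ respectively. We also compute a basis of $\Zyc(K_c)$ at every cut $c$.

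\paragraph{First and second passes: levels at the cuts.}
Going from left to right, we compute at every cut $c$ a basis of $\Zyc(K_c)$ adapted to $\lambda_{[0,c]}$, with its levels. Suppose that it is known at the left endpoint of a block $[s,t]$. For $u\in\Zyc(K_s)$ and $z\in\Zyc(K_t)$, let $\Phi(u,z)$ consist of the coordinates of $u$ in this basis and the coordinates of $z-u$ in the basis adapted to $\lambda_{[s,t]}$. Label each coordinate by the level of its basis element, and sort the coordinates by label, breaking ties arbitrarily. The linear map $\Phi$ is injective and has at most $3n$ coordinates. The label of the pivot of $\Phi(u,z)$ is the maximum appearing in~\eqref{eqn:recurrence}.

Form the matrix with columns $\Phi(u,0)$ for $u$ in a basis of $\Zyc(K_s)$, followed by $\Phi(0,z)$ for $z$ in a basis of $\Zyc(K_t)$. Apply dense reduction. The columns of the second group become $\Phi(u^a,z^a)$, where the $z^a$ form a basis of $\Zyc(K_t)$.

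Let $z=\sum\alpha_az^a$. Every vector $\Phi(u,z)$ equals $\sum\alpha_a\Phi(u^a,z^a)$ plus a combination of columns of the first group. All pivots are distinct, so adding such a combination cannot move the pivot earlier. Hence
\[
u(z)=\sum\alpha_au^a
\]
is a minimizer in~\eqref{eqn:recurrence}, and $\lambda_{[0,t]}(z)$ is the largest pivot label among the columns with $\alpha_a\ne0$. Thus the $z^a$ form an adapted basis. We store it, together with the matrix of the linear map $z\mapsto u(z)$.

The second pass is the mirror of the first and gives bases adapted to $\rho_{[c,m]}$. At each cut $c$, sort the latter basis by $\prec'$, write it in the coordinates of the former sorted by $\prec$, and apply dense reduction. This preserves the right levels and makes the left levels distinct. By Proposition~\ref{prop:crossing}, we obtain every bar $[b,d]$ containing $c$, along with a cycle of $K_c$ whose levels are $b-1$ and $d$.

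\paragraph{Third pass: witnesses.}
For a long bar $[b,d]$, take its cycle $z$ at the \emph{last} cut $c$ that it contains. By Proposition~\ref{prop:crossing}, we need optimal expressions of $z$ in $X[0,c]$ and in $X[c,m]$.

Step $d$ lies in the block that begins at $c$. By the mirror of Proposition~\ref{prop:recurrence}(i), an optimal right expression $z=x'+\partial y'$ in that block is also optimal in $X[c,m]$.

For the left expression, we move leftwards through the blocks. We enter a block $[s,t]$ holding a cycle of $K_t$ whose level under $\lambda_{[0,t]}$ is $b-1$. If $b\le s$, we use the stored minimizer and Proposition~\ref{prop:recurrence}(ii) to write this cycle as $\bar z+\partial y$, and continue with $\bar z$. If $b>s$, we compute an optimal expression $x+\partial y$ of the cycle in $X[s,t]$ and stop. Its top is $b-1$ by Proposition~\ref{prop:recurrence}(i). The chains $y$ found earlier contain only cells deleted at steps $\geq b$. So $z=x+\partial(\sum y)$ has top $b-1$ and is optimal, and $(x,\sum y-y',x')$ is a witness.

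Each chain $y$ or $y'$ is added into the scalars of the compact form in $O(L)$ time. The first cycle is $z_b=x+\partial y_{<b}$, where only the last chain $y$ contributes.

We treat all long bars together in one pass from right to left. A block is involved only for the at most $2n$ bars containing one of its endpoints. Their minimizers take one product of matrices of order at most $n$. Their optimal expressions and first cycles take $T(L)$ time. Including the first two passes, a block costs $T(L)+O(n^\omega)$.

\subsection{Time complexity}

Following~\cite{DHM24}, let $\Bnd(\Fcal)$ be the zigzag module of the groups $\Bnd(K_i)$ and their inclusions. A representative for one of its bars is a single cycle that generates the interval summand at all of its indices. Recall $\theta$ and $\kappa$ from~\eqref{eqn:exponents}.

\begin{theorem}\label{thm:main}
Let $\Fcal$ be a simplex-wise zigzag filtration of length $m$ whose complexes have at most $n$ simplices.
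\begin{enumerate}[label=\textup{(\alph*)}]
\item Over any field, the barcodes of $\Hm(\Fcal)$ and $\Bnd(\Fcal)$, with representatives for all bars in compact form, can be computed deterministically in $O(mn^{\omega-1})$ time and $O(mn)$ space. The same holds for cell-wise filtrations.
\item Over a fixed finite field, the barcode of $\Hm(\Fcal)$, with representatives for all bars in compact form, can be computed by a Las Vegas algorithm in expected time
\[
\Ot\bigl(\min\{mn^{\kappa},\ m^{2-\theta}n\}\bigr).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Sections~\ref{sec:short} and~\ref{sec:long} show that \textsc{WindowZigzag} finds every bar of $\Hm(\Fcal)$ with a witness. The outputs are representatives by Proposition~\ref{prop:witness}, and they generate an interval decomposition by Proposition~\ref{prop:criterion}.

\smallskip\noindent\textbf{Dense mode.}
There are $O(m/n)$ blocks and no other windows. Each takes $O(n^\omega)$ time and $O(n^2)$ space. This proves (a) for $\Hm(\Fcal)$.

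\smallskip\noindent\textbf{Sparse mode.}
Let $L_0=n^{(\omega-1)^2/(2\omega-3)}$. Then
\[
n\le L_0,\qquad L_0^{\theta}\le n,\qquad nL_0^{2-\theta}=n^\omega,\qquad nL_0^{1-\theta}=n^\kappa .
\]
Take for $L$ the smallest number $2^hn$ that is at least $\min\{m,L_0\}$. For $\ell\le L$ we have $\ell^\theta=O(n)$, and so $T(\ell)=\Ot(n\ell^{2-\theta})$. The $O(m/\ell)$ windows of scale $\ell$ take $\Ot(mn\ell^{1-\theta})$ time, and the sum over all scales is $\Ot(mnL^{1-\theta})$.

If there is more than one block, then $L\ge L_0$, so $n^\omega\le nL^{2-\theta}$. The long bars then also take $\Ot(mnL^{1-\theta})$ time. Since $L\le2\min\{m,L_0\}$, this proves (b).

\smallskip\noindent\textbf{The boundary module.}
We run the dense mode on two auxiliary cell-wise filtrations. Each replaces a step of $\Fcal$ by at most two steps of the same direction, and has complexes of size at most $2n$. In each case we restrict the resulting decomposition to the original indices.

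In the first filtration, a $p$-cell $\sigma$ is replaced by two cells $\sigma'$ and $\sigma''$ of degrees $2p$ and $2p+1$. The boundary of $\sigma'$ is $(\partial\sigma)''$, and that of $\sigma''$ is zero. The homology in degree $2p$ is $\Zyc_p(K_i)$. There are no nonzero boundaries in even degrees, so the representatives there are constant. We obtain an interval decomposition of the module $\Zyc(\Fcal)$, with one cycle for each bar. The maps of this module are injective with cokernels of dimension at most one. So its bars begin at insertions and stop at deletions, at most one at each step.

In the second filtration, each $p$-cell of $\Fcal$ gets degree $2p$ and boundary zero. For each bar of $\Zyc_p(\Fcal)$, we add a cell of degree $2p+1$ whose boundary is the cycle of that bar. It is inserted just after the first end of the bar and deleted just before the second. The homology in degree $2p$ is now $\Chn_p(K_i)/\Zyc_p(K_i)$. The original $\partial$ maps this module isomorphically onto $\Bnd_{p-1}(\Fcal)$. Applying $\partial$ to the first chain of each representative of even degree therefore gives representatives for $\Bnd(\Fcal)$. This takes one matrix product of order $O(n)$ for every $n$ steps.
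\end{proof}

\subsection{Reporting the cycles}

To get direct access to the cycles, we store some of them explicitly, in the manner of filtering search~\cite{Cha86}.

\begin{proposition}\label{prop:report}
Suppose that $\Fcal$ is simplex-wise and its simplices have dimension at most $p$. Using $O((p+1)mn)$ additional time and space, the compact forms can be prepared so that, given a bar and an index $i$ in it, the cycle $z_i$ is reported in time proportional to its number of simplices.
\end{proposition}

\begin{proof}
Passing from $z_i$ to $z_{i+1}$ changes at most $p+1$ coefficients. Each change takes constant time, using a linked list and a reusable array indexed by cells. Walk along each bar, and store $z_b$. After storing a cycle with $S$ simplices, store the next one $\lceil S/(2p+2)\rceil$ steps later. Let every index point to the most recently stored cycle. A bar then takes $O(n+(p+1)(d-b))$ time and space, which sums to the stated bound.

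A query starts from a stored cycle of some size $S$ and replays fewer than $S/(2p+2)$ steps, changing fewer than $S/2$ coefficients. It takes $O(S)$ time and returns more than $S/2$ simplices.
\end{proof}

Since $p+1\le\log_2(n+1)$, this preparation fits within both time bounds of Theorem~\ref{thm:main}. In particular, all representatives can be written out in full with extra time linear in their total size, which is $O(mn^2)$.

\begin{remark}
Some compression is necessary for any bound below $mn^2$. Build a path $v_0,\dots,v_{2k}$ one vertex and edge at a time, and insert the chords $e_j=v_0v_{k+j}$ for $j=1,\dots,k$. Then repeat the following round $r\ge k$ times: insert $u,uv_0,uv_1,uv_0v_1$; delete $uv_0v_1,v_0v_1$; and undo these six steps in reverse order. Finally delete $e_1,\dots,e_k$ in this order, and undo the path. Here $n=\Theta(k)$ and $m=\Theta(r)$.

By Proposition~\ref{prop:criterion}, the lifetimes of $v_0$ and of the chords are bars, and the remaining steps pair off consecutively. No triangle contains a chord, so the coefficient of a chord is constant along a representative. The representative for $e_j$ thus contains no other chord, since each is absent at one of its two endpoints. Its cycles all contain the path $v_1,\dots,v_{k+j}$, and they must change in every round. So every choice of representatives has $\Omega(mn)$ changes, each to a cycle of size $\Omega(n)$.
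\end{remark}

\section{Conclusion}

We have shown that zigzag barcodes and representatives can be computed in $O(n^{\omega-1})$ amortized time per step. For simplicial complexes over a finite field, randomization lowers the exponent further, and it takes ordinary persistence below matrix multiplication time as well. The results are asymptotic, and we have not implemented the algorithms. Two questions remain open. Our cost per step is $\Ot(n^{2-\theta})$ when $m=O(n)$ but $\Ot(n^\kappa)$ for long filtrations, because of the dense updates at the cuts, and we do not know whether this gap can be closed. We also do not know whether the randomized bound extends to the boundary module, for which our reduction introduces cells with dense boundaries.

\end{document}
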